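\documentclass[aps,prd,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,slashed,hyperref}
\allowdisplaybreaks

\begin{document}

\title{Baryon light-front wave functions from Euclidean correlators of conserved currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-transverse-momentum-dependent correlators give the three-quark light-front wave function (LFWF) of a baryon only up to a nonperturbative lattice factor. We show that, at leading power, the LFWF is determined up to a sign by a Euclidean matrix element of three conserved currents between nucleons moving in opposite directions. This correlator contains no Wilson lines, its factorization leaves no lattice factor, and its hard coefficient is known to four loops. We verify the factorization explicitly at next-to-leading order, and use it to determine the missing lattice factor as well. The baryon Collins--Soper kernel is shown to be a sum over quark pairs through two loops, and to acquire the three-body term $24[\zeta(5)+2\zeta(2)\zeta(3)](\alpha_s/4\pi)^3$ at three loops. The method extends to mesons and to Fock components with antiquarks and gluons.
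\end{abstract}

\maketitle

\section{Introduction}

In Quantum Chromodynamics (QCD), a fast hadron can be resolved into Fock components with definite numbers of quarks, antiquarks and gluons. The amplitude of each component, as a function of the momentum fractions and transverse positions of its partons, is a light-front wave function (LFWF). These amplitudes are nonperturbative and involve lightlike separations. Their calculation in lattice QCD therefore needs a factorization theorem that relates them to Euclidean matrix elements.

Ji and Liu proposed equal-time correlators with spacelike Wilson lines for this purpose, and introduced soft factors and Collins--Soper kernels for any number of partons~\cite{JiLiu}. Rodini, Schiavi and Pasquini worked out the three-quark case~\cite{RSP}. They factorized the quasi-transverse-momentum-dependent (QTMD) correlator into a hard coefficient, the LFWF and a lattice factor, and obtained the coefficient and the evolution at next-to-leading order (NLO). The lattice factor remains an unknown function of the quark positions, so the transverse profile of the LFWF is not determined. For mesons, Ji, Liu and Liu showed how to obtain the analogous factor from moving static sources, or by combining the QTMD correlator with a form factor of two equal-time currents~\cite{JLL}. The second method has been checked at one loop~\cite{DWZ} and is in use on the lattice~\cite{Gong,Review}. The QTMD hard coefficient is now known to three loops~\cite{RV,JLS,CM}. Coulomb-gauge correlators~\cite{Zhao} dispense with the Wilson lines but still need a soft factor, while pure current correlators have been used for collinear distributions~\cite{DL,BM}.

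In this paper, we extend the form factor of Ref.~\cite{JLL} to three currents and displace them in the plane of the beam axis and Euclidean time. The displacement separates the momentum fractions of the incoming and outgoing quarks. As a result, the correlator determines the LFWF on its own, with four-loop matching and without any QTMD input. To our knowledge, this is new also for mesons. We further determine the lattice factor of Ref.~\cite{RSP}, and we find the order at which its pairwise rapidity evolution fails. The all-order statements are leading-power operator arguments of the kind customary in transverse-momentum-dependent (TMD) factorization. They assume that the modes identified in perturbation theory also describe the hadronic matrix element, and that the LFWF is at most logarithmically singular at the endpoints.

In Sec.~\ref{corr}, we introduce the correlator and expand the currents at leading power. In Sec.~\ref{fact}, we derive the factorized form, justify it at Euclidean separations, and calculate the one-loop diagrams. In Sec.~\ref{phys}, we check the cancellation of divergences and solve for the LFWF and the lattice factor. Section~\ref{evo} gives the evolution to three loops, Sec.~\ref{fock} treats the other Fock components, and Sec.~\ref{concl} concludes. Conventions are collected in the Appendix.

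\section{The Three-Current Correlator}
\label{corr}

We work in isospin-symmetric QCD and neglect quark masses at short distances. Consider a proton $B$ of momentum $P$, and the mirror momentum $P'$,
\begin{equation}
P=P^+\bar n+\frac{M^2}{2P^+}n,\qquad P'=P^+n+\frac{M^2}{2P^+}\bar n,\qquad Q=\sqrt2\,P^+\simeq 2P^z .
\end{equation}
The quarks $q=1,2,3$ have flavors $f_q=u,u,d$ and arbitrary helicities $h_q=\pm\frac12$. Let $e_h$ be a unit spinor with $\Lambda_+e_h=e_h$ and $\gamma_5e_h=2he_h$. The good components of the quark fields, without and with their Wilson lines, are
\begin{equation}
\xi_q=e_{h_q}^\dagger\psi_{f_q},\qquad \chi_q(y)=[\infty n+y,y]\,\xi_q(y).
\end{equation}
At $y_q=y_q^-n+b_q$, the bare LFWF is defined by
\begin{equation}
\langle0|\varepsilon_{ijk}\,\chi_{1,i}(y_1)\chi_{2,j}(y_2)\chi_{3,k}(y_3)|B\rangle
=(P^+)^{3/2}\int[dx]\,e^{-iP^+\sum_qx_qy_q^-}\,\Phi_{\rm bare}(x,b;\delta^+),
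\label{lfwf}
\end{equation}
where $x=\{x_q\}$, $b=\{b_q\}$, and $\delta^+$ regulates the rapidity divergences. Fields at different transverse positions anticommute, so each can be moved next to the vacuum, which restricts the support to $x_q\ge0$. The LFWF with past-pointing lines follows by $PT$ conjugation.

Let $\Theta$ be the antiunitary symmetry made of time reversal and the isospin rotation that exchanges $u$ and $d$. We define
\begin{equation}
|B'\rangle=\Theta|B\rangle,\qquad \Theta\,\xi_q(t,\vec y)\,\Theta^{-1}=\xi_q'(-t,\vec y).
\end{equation}
The state $B'$ is a neutron of momentum $P'$. The field $\xi'_q$ has the other flavor $f'_q$ and the same chirality as $\xi_q$, and it is the good component for the direction $n$. We build the currents
\begin{equation}
J_q=\xi_q'^\dagger\xi_q=\frac{e^{i\theta_q}}{4}\,\bar\psi_{f_q'}\left(\gamma^1-2ih_q\gamma^2\right)\left(1+2h_q\gamma_5\right)\psi_{f_q},
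\label{current}
\end{equation}
where $\theta_q$ is fixed by the spinor conventions. They are transverse components of the nonsinglet chiral currents, and have no anomalous dimension. The correlator of interest is
\begin{equation}
W(\omega,\bar\omega,b)=\frac{3!}{(P^+)^3}\langle B'|T\,J_1(y_1)J_2(y_2)J_3(y_3)|B\rangle,\qquad
\omega_q=-P^+y_q^-,\quad \bar\omega_q=P^+y_q^+ ,
\label{W}
\end{equation}
where $y_q$ has transverse part $b_q$. If the currents are placed at $y_q^3=z_q$ and at imaginary times $y_q^0=-i\tau_q$, then
\begin{equation}
\omega_q=\frac Q2(z_q+i\tau_q),\qquad \bar\omega_q=\frac Q2(z_q-i\tau_q),
\label{omega}
\end{equation}
and $W$ is an ordinary Euclidean matrix element. It is gauge invariant, and ultraviolet (UV) finite for distinct $b_q$.

We take $\lambda=M/Q\ll1$, with $b_{qw}=|\vec b_q-\vec b_w|\sim1/(\lambda Q)$ and $\omega_q,\bar\omega_q\sim1$. As in the TMD operator expansion~\cite{VMS}, we split the fields into dynamical hard modes and two backgrounds. The $\bar n$-collinear and $n$-collinear backgrounds have momenta $(k^+,k^-,k_\perp)\sim(1,\lambda^2,\lambda)Q$ and $(\lambda^2,1,\lambda)Q$, and they overlap in the soft region $k\sim\lambda Q$. In units of $Q$, a good quark component is of order $\lambda$, a bad one of order $\lambda^2$, and a soft quark field of order $\lambda^{3/2}$. Each transverse derivative or transverse gluon field costs a further power of $\lambda$. A hard propagator between two different currents costs $1/(Qb_{qw})^2$, so each current can be expanded separately.

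Since $J_q$ changes flavor, its expansion starts at order $\lambda^2$, with two good quark components and with gluons only in Wilson lines. Hard interactions preserve chirality and the angular momentum along the beam. For the chirality of $\xi_q$, a good component has spin projection $h_q$ in the $\bar n$ sector and $-h_q$ in the $n$ sector. A bilinear within one sector thus leaves the angular momentum unchanged, while the two mixed bilinears change it by $-2h_q$ and $+2h_q$. Only the first of these has the quantum numbers of $J_q$. To all orders in the coupling, the effective current is therefore
\begin{equation}
\mathcal J_q=\widehat C_V\,\chi_{q,n}'^\dagger\,\chi_{q,\bar n},\qquad
\chi'_{q,n}(y)=[-\infty\bar n+y,y]\,\xi'_{q,n}(y).
\label{eff}
\end{equation}
The Wilson lines are the eikonal limits of the outgoing and incoming partons, which fixes their directions. Operators with a soft quark start at order $\lambda^{5/2}$ and need a second soft-quark vertex, so they are part of the corrections of relative order $\lambda$.

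The coefficient $\widehat C_V$ acts on the large momenta of the two collinear fields. Between on-shell quarks, all loops of the background fields are scaleless, so $C_V$ is the spacelike nonsinglet Sudakov form factor. After $\overline{\rm MS}$ subtraction, and for a momentum transfer $Q_q^2$,
\begin{equation}
C_V(Q_q^2)=1+a_sC_F\left(-\ln^2\frac{Q_q^2}{\mu^2}+3\ln\frac{Q_q^2}{\mu^2}-8+\frac{\pi^2}{6}\right)+\mathcal O(a_s^2).
\label{CV}
\end{equation}
The form factor is known through $a_s^4$~\cite{FF4}.

\section{Factorization of the Correlator}
\label{fact}

We insert Eq.~\eqref{eff} into Eq.~\eqref{W}. The $\bar n$-collinear matrix element is Eq.~\eqref{lfwf}. For the $n$-collinear one, we use $\langle\Theta B|(\Theta O\Theta^{-1})^\dagger|0\rangle=\langle0|O|B\rangle$. Since $\Theta$ maps $\chi_q(y^-n+b)$ to $\chi_q'(-y^-\bar n+b)$, we have
\begin{equation}
\langle B'|\big(\varepsilon_{ijk}\,\chi'_{1,i}\chi'_{2,j}\chi'_{3,k}\big)^\dagger|0\rangle
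=(P^+)^{3/2}\int[dx']\,e^{ix'\cdot\bar\omega}\,\Phi_{\rm bare}(x',b;\delta^-).
\end{equation}
The same LFWF appears, without complex conjugation.

Soft gluons couple eikonally to both sectors and do not resolve $y_q^\pm\sim1/Q$. At each current they produce the line $U(b_q)=[\infty n+b_q,b_q][b_q,-\infty\bar n+b_q]$. With open color indices, each collinear matrix element is $\varepsilon_{ijk}/3!$ times the contracted one. The soft lines therefore give $S/3!$, with
\begin{equation}
S(b;\delta^+\delta^-)=\frac1{3!}\,\varepsilon_{ijk}\varepsilon_{i'j'k'}\langle0|T\,U_{ii'}(b_1)U_{jj'}(b_2)U_{kk'}(b_3)|0\rangle .
\end{equation}
Both collinear matrix elements also contain the soft region, and each must be divided by $S$. Up to corrections of order $\lambda$, we obtain
\begin{equation}
W=\int[dx][dx']\,e^{ix\cdot\omega+ix'\cdot\bar\omega}\prod_{q=1}^3C_{V,\rm bare}(x_qx_q'Q^2)\,
\frac{\Phi_{\rm bare}(x,b;\delta^+)\,\Phi_{\rm bare}(x',b;\delta^-)}{S(b;\delta^+\delta^-)} .
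\label{bare}
\end{equation}
We now show that this expansion holds at imaginary times and is not spoiled by Glauber gluons. We then test it at one loop. In both steps, the hadrons are replaced by massless on-shell quarks with momenta $p_j=\eta_jP$ and $p_k'=\eta_k'P'$, where $P^2=0$ and $\sum_j\eta_j=\sum_k\eta'_k=1$.

\subsection{Euclidean Separations}

We use the parametric representation, as in the study of the support of parton distributions~\cite{Rad}. Take any Feynman-gauge diagram in Euclidean position space. Each propagator is an integral over $t>0$ of $(4\pi t)^{-D/2}\exp[-(X-X')^2/4t]$, possibly differentiated. The integrals over the internal vertices are Gaussian, and their quadratic form is the Laplacian of a graph with positive weights and with the boundary points $y_q$ held fixed.

By the maximum principle, the inverse $\mathsf G$ of this Laplacian has nonnegative entries. For the same reason, the quadratic form is minimized by placing the vertex $j$ at $\sum_q\beta_{jq}y_q$, with $\beta_{jq}\ge0$ and $\sum_q\beta_{jq}=1$. After the integration, the diagram is a polynomial in the positions and momenta times
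\begin{equation}
\exp\Big[-\sum_{q<w}c_{qw}\rho_{qw}^2-Q^2\mathcal F+ix\cdot\omega+ix'\cdot\bar\omega\Big],\qquad
x_q=\sum_j\eta_j\beta_{jq},\quad x_q'=\sum_k\eta'_k\beta_{kq}.
\label{schwinger}
\end{equation}
Here $j$ and $k$ label the vertices where the incoming and outgoing quarks attach, $c_{qw}\ge0$, $\mathcal F\propto\sum_{j,k}\eta_j\eta_k'\mathsf G_{jk}\ge0$, and
\begin{equation}
\rho_{qw}^2=b_{qw}^2+\frac{4}{Q^2}(\omega_q-\omega_w)(\bar\omega_q-\bar\omega_w)=b_{qw}^2\left[1+\mathcal O(\lambda^2)\right].
\end{equation}

For all values of the parameters $t$, the fractions $x$ and $x'$ are nonnegative and each set sums to one. The factor $\exp(ix\cdot\omega+ix'\cdot\bar\omega)$ is thus uniformly bounded, with its derivatives, for $\omega$ and $\bar\omega$ in any bounded complex domain. It has no effect on the power counting, and Eq.~\eqref{bare} holds equally for real and imaginary times. Moreover, all terms of the remaining exponent have the same sign. Glauber regions originate from cancellations between terms of opposite sign~\cite{JSS}, so none arises here.

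\subsection{One-Loop Correction to the Correlator}

We take the external quarks in color singlets and treat the three lines as distinguishable. Other Wick contractions contain a propagator between two currents, and belong to the suppressed operators. We work at $\epsilon<0$ and normalize all diagrams to the tree amplitude. External self-energies are scaleless.

A gluon exchanged between two incoming quarks does not involve $P'$. By boost invariance, this diagram depends on the plus components of the separations only through $y^+y^-/b^2$ and $y^+/(P^+b^2)$, which are of order $\lambda^2$. The currents project on the good components, so the diagram equals its counterpart in Eq.~\eqref{lfwf}. The same holds for two outgoing quarks. A gluon exchanged across a single current gives the one-loop term of $C_{V,\rm bare}$.

The remaining diagrams connect the incoming quark $q$ to the outgoing quark $w\ne q$. We set $p=p_q$, $p'=p'_w$, $s=2p\cdot p'$, $r=y_q-y_w$ and $\rho^2=-r^2$, and call the external spinors $\mathsf u$ and $\bar{\mathsf u}'$. The loop integral is
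\begin{equation}
-ig^2\,\mathbf T_q\!\cdot\!\mathbf T_w\int\frac{d^Dk}{(2\pi)^D}\,e^{ik\cdot r}\,
\frac{(\slashed p-\slashed k)\gamma^\mu \mathsf u\otimes\bar{\mathsf u}'\gamma_\mu(\slashed p'-\slashed k)}{k^2(p-k)^2(p'-k)^2}.
\label{loop}
\end{equation}
We introduce Feynman parameters $\alpha,\beta$, with $\bar\alpha=1-\alpha$ and $\bar\beta=1-\beta$, and shift $k=\ell+\alpha p+\beta p'$. The numerator becomes
\begin{equation}
2\bar\alpha\bar\beta s\,\mathsf u\otimes\bar{\mathsf u}'
-2\bar\alpha\,\mathsf u\otimes\bar{\mathsf u}'\slashed p\slashed\ell
-2\bar\beta\,\slashed\ell\slashed p'\mathsf u\otimes\bar{\mathsf u}'
+(\beta\slashed p'+\slashed\ell)\gamma^\mu\mathsf u\otimes\bar{\mathsf u}'\gamma_\mu(\alpha\slashed p+\slashed\ell),
\label{num}
\end{equation}
and the scalar integral, at $\Delta=\alpha\beta s$, is
\begin{equation}
\int\frac{d^D\ell}{(2\pi)^D}\frac{2e^{i\ell\cdot r}}{(\ell^2-\Delta)^3}=\frac{-i\,G(\Delta)}{(4\pi)^{D/2}},\qquad
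G(\Delta)=\int_0^\infty dt\,t^\epsilon e^{-t\Delta-\rho^2/4t}.
\label{G}
\end{equation}

The last three terms of Eq.~\eqref{num} produce $\Delta G$, $\partial_{\rho^2}G$ and $\rho^2\partial^2_{\rho^2}G$, multiplied by at most one factor $Q\rho$. In four dimensions these are the Bessel functions $\kappa K_1(\kappa)$, $-K_0(\kappa)/2$ and $\kappa K_1(\kappa)/4$, with $\kappa^2=\alpha\beta s\rho^2$. Their integrals over $\alpha$ and $\beta$ converge and are of order $\ln(s\rho^2)/(s\rho^2)$. These terms are therefore power suppressed, and we are left with
\begin{equation}
{\rm diag}_{qw}=-2a_s\mathbf T_q\!\cdot\!\mathbf T_w\int_{\alpha+\beta<1}d\alpha\,d\beta\,f(\alpha)f'(\beta)\,s\,G(\alpha\beta s),\qquad
f=\bar\alpha e^{i\alpha p\cdot r},\quad f'=\bar\beta e^{i\beta p'\cdot r}.
\end{equation}

We write $ff'=1+(f-1)+(f'-1)+(f-1)(f'-1)$. The last product is of order $\alpha\beta$ and is suppressed by the estimate just given. In the second and third terms, the integral over $\beta$ or $\alpha$, respectively, can be extended to infinity. In the first term, the triangle can be extended to the unit square, which gives $\int_0^sd\Delta\,\ln(s/\Delta)G(\Delta)$, and then the upper limit can be sent to infinity. Each extension changes the result at order $\lambda^2$, because $G$ falls exponentially for $\kappa\gg1$. With $\mathsf B=b_{qw}^2/4$ and the digamma function $\psi_0$, Eq.~\eqref{G} gives
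\begin{align}
\int_0^\infty d\Delta\,G&=\Gamma(-\epsilon)\mathsf B^\epsilon, &
\int_0^\infty d\Delta\,\ln\frac s\Delta\,G&=\Gamma(-\epsilon)\mathsf B^\epsilon\left[\ln(s\mathsf B)-\psi_0(-\epsilon)+\gamma_E\right].
\end{align}
The diagram is thus
\begin{equation}
{\rm diag}_{qw}=A_{qw}\left\{I[f]+I[f']+\ln(s\mathsf B)-\psi_0(-\epsilon)+\gamma_E\right\},
\label{full}
\end{equation}
where
\begin{equation}
A_{qw}=-2a_s\mathbf T_q\!\cdot\!\mathbf T_w\,\Gamma(-\epsilon)\mathsf B^\epsilon,\qquad I[f]=\int_0^1d\alpha\,\frac{f(\alpha)-1}{\alpha}.
\end{equation}

\subsection{One-Loop Corrections to the Wave Functions and the Soft Factor}

In the incoming LFWF, the outgoing line of Eq.~\eqref{loop} is replaced by the eikonal factor $n_\mu/(-k^++i\delta^+)$, and $r^+=0$. The projection on the good component turns the numerator into $2(p^+-k^+)$. Combining the two quadratic denominators sets $k^+=\alpha p^+$, and we find
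\begin{equation}
{\rm diag}^{\bar n}_{qw}=A_{qw}\int_0^1\frac{d\alpha\,f(\alpha)}{\alpha-i\delta^+/p^+}
=A_{qw}\left\{I[f]+\ln\frac{ip^+}{\delta^+}\right\},\qquad
{\rm diag}^{n}_{qw}=A_{qw}\left\{I[f']+\ln\frac{ip'^-}{\delta^-}\right\}.
\label{coll}
\end{equation}
The second expression is the mirror diagram of the outgoing LFWF. For $w=q$, both are scaleless.

In the soft factor both lines are eikonal. Equation~\eqref{G} applies with $\Delta=2\alpha\beta-2i\alpha\delta^+-2i\beta\delta^-$ and $0<\alpha,\beta<\infty$. With $\sigma=2e^{-i\pi}\delta^+\delta^-$ and the exponential integral $E_1$, we have
\begin{equation}
{\rm diag}^{S}_{qw}=-2a_s\mathbf T_q\!\cdot\!\mathbf T_w\int_0^\infty dt\,t^{\epsilon-1}e^{-\mathsf B/t+\sigma t}E_1(\sigma t)
\to A_{qw}\left\{-\ln(\sigma\mathsf B)+\psi_0(-\epsilon)-\gamma_E\right\}
\label{soft}
\end{equation}
for $\sigma\to0$. We omitted a term proportional to $\sigma^{-\epsilon}$ and independent of $b$. It cancels against the diagrams with $w=q$, since $\sum_w\mathbf T_w=0$.

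\section{Cancellation of Divergences and Physical Light-Front Wave Function}
\label{phys}

Since $s=2p^+p'^-$, Eqs.~\eqref{full}, \eqref{coll} and \eqref{soft} satisfy
\begin{equation}
{\rm diag}_{qw}={\rm diag}^{\bar n}_{qw}+{\rm diag}^{n}_{qw}-{\rm diag}^{S}_{qw}
\end{equation}
for every ordered pair. The rapidity regulators and the phases cancel, and the infrared poles and finite terms agree for all complex $\omega$ and $\bar\omega$. Together with the other diagrams, this verifies Eq.~\eqref{bare} at NLO.

At higher orders, we use the renormalization theorem for rapidity divergences~\cite{Vlad}. It states that the divergences of a color-singlet product of lightlike cusps at different transverse points are multiplicative, separately for each direction. Three quarks have a single color singlet, so the renormalization factor is a number, and
\begin{equation}
S\propto(\delta^+\delta^-)^{2\mathcal K},\qquad \Phi_{\rm bare}\propto(\delta^+/P^+)^{2\mathcal K},
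\end{equation}
where $\mathcal K(b)$ is the baryon Collins--Soper kernel. For the UV divergences, we write $C_{V,\rm bare}=Z_VC_V$. To all orders, $\ln Z_V$ is linear in $\ln Q_q^2$, so $Z_V(x_qx'_qQ^2)=Z_V^{1/2}(x_q^2Q^2)Z_V^{1/2}(x_q'^2Q^2)$. We define the physical LFWF as
\begin{equation}
\Phi(x,b;\mu,\zeta)=\lim_{\delta^\pm\to0}\prod_qZ_V^{1/2}(x_q^2\zeta)\,\frac{\Phi_{\rm bare}(x,b;\delta^+)}{\sqrt{S(b;\delta^+\delta^-)}},\qquad
\zeta=2(P^+)^2\frac{\delta^-}{\delta^+}.
\label{sub}
\end{equation}
The soft factor of Ref.~\cite{RSP} has both sets of lines pointing in the same time direction, which amounts to $\delta^+\delta^-\to e^{i\pi}\delta^+\delta^-$~\cite{JiLiu}. Up to the normalization of the Fourier transform, the subtracted LFWF of that work, with future-pointing lines and $\zeta_q=x_q^2\zeta$, is therefore $e^{-i\pi\mathcal K}\Phi$.

Setting $\delta^+=\delta^-$ in Eq.~\eqref{bare}, we reach the factorization theorem
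\begin{align}
W(\omega,\bar\omega,b)&=\int[dx][dx']\,e^{ix\cdot\omega+ix'\cdot\bar\omega}\,F(x,x',b)+\mathcal O(\lambda),
\label{main}\\
F(x,x',b)&=H(x,x')\,\Phi(x,b;\mu,Q^2)\,\Phi(x',b;\mu,Q^2),\qquad H(x,x')=\prod_{q=1}^3C_V(x_qx_q'Q^2).
\label{F}
\end{align}
The LFWF is the only nonperturbative function on the right-hand side.

This relation can be inverted. By translation invariance we set $y_3=b_3$. At equal times $\omega=\bar\omega$, and $W$ only probes $x+x'$. This does not allow us to divide out $H$, which contains products $\ln x_q\ln x'_q$. With the Euclidean displacements~\eqref{omega}, however, $(\omega_1,\omega_2)$ ranges over an open set of $\mathbb C^2$. The operators
\begin{equation}
\partial_{\omega_q}=\frac1Q\left(\partial_{z_q}-i\partial_{\tau_q}\right),\qquad
\partial_{\bar\omega_q}=\frac1Q\left(\partial_{z_q}+i\partial_{\tau_q}\right)
\end{equation}
then act on the leading-power term of Eq.~\eqref{main} as multiplication of $F$ by $ix_q$ and by $ix'_q$, respectively. All double moments of $F$ are thus Taylor coefficients of the Euclidean correlator at $z=\tau=0$. The currents stay at distinct transverse points, so the derivatives bring no UV divergences. Since $F$ has compact support, its moments determine it. Explicitly, if $\pi_m(x_1,x_2)$ is a complete set of real polynomials, orthonormal with respect to $[dx]$, then
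\begin{equation}
F(x,x',b)=\sum_{m,m'}\pi_m(x)\,\pi_{m'}(x')\Big[\pi_m(-i\partial_\omega)\,\pi_{m'}(-i\partial_{\bar\omega})\,W\Big]_{z=\tau=0},
\label{inv}
\end{equation}
where $W$ stands for its leading-power term. The series converges in the mean square, by our assumption on the endpoints. Equation~\eqref{F} then gives
\begin{equation}
\Phi(x,b;\mu,Q^2)\,\Phi(x',b;\mu,Q^2)=\frac{F(x,x',b)}{\prod_qC_V(x_qx'_qQ^2)} .
\label{result}
\end{equation}
The diagonal $x'=x$ gives $\Phi^2$, and the other values fix the relative signs. The LFWF, including its normalization, is therefore determined up to one sign at each $b$. This sign extends by continuity along any path in $b$ on which $\Phi$ does not vanish identically. The requirement that the right-hand side of Eq.~\eqref{result} have rank one tests the size of the power corrections.

High moments are sensitive to errors in the data and to power corrections. For the dependence on $x$, it may be preferable to use the QTMD correlator, and to let $W$ supply what that correlator lacks. Let $\Omega(x,b)$ be defined as in Eq.~\eqref{lfwf}, with the quarks at $y_q=l_qv+b_q$ and the lines running along $v=(n-\bar n)/\sqrt2$ to a distant plane at $L>0$. We choose $\sum_ql_q=0$, so that the total length of the lines is fixed. The result of Ref.~\cite{RSP} reads
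\begin{equation}
\Omega(x,b)=\Psi(b)\,\mathcal C(x)\,\Phi(x,b;\mu,Q^2),\qquad \mathcal C(x)=\prod_qC_1(x_q),
\label{qtmd}
\end{equation}
where we absorbed $e^{-i\pi\mathcal K}$ into the lattice factor $\Psi$. The coefficient is
\begin{equation}
C_1(x_q)=1-a_sC_F\left(\frac12L_q^2+L_q+2+\frac{5\pi^2}{12}\right)+\mathcal O(a_s^2),\qquad L_q=\ln\frac{\mu^2}{x_q^2Q^2}-i\pi .
\end{equation}
Expanding $L_q^2$ gives a term $i\pi a_sC_F\ln(\mu^2/x_q^2Q^2)$, which is missing from the expanded form printed in Ref.~\cite{RSP}. As $C_1$ belongs to a single quark leg, the three-loop result of Ref.~\cite{CM} applies unchanged. Inserting Eq.~\eqref{qtmd} into Eq.~\eqref{main}, we find
\begin{equation}
\Psi^2(b)=\frac{1}{W(\omega,\bar\omega,b)}\int[dx][dx']\,e^{ix\cdot\omega+ix'\cdot\bar\omega}\,H(x,x')\,
\frac{\Omega(x,b)\,\Omega(x',b)}{\mathcal C(x)\,\mathcal C(x')} .
\label{Psi}
\end{equation}
A single value of $\omega$ at which $W\neq0$ is enough. At $\omega=0$, this is the baryon counterpart of the meson formula of Ref.~\cite{JLL}. The LFWF is then $\Phi=\Omega/(\mathcal C\Psi)$, with three-loop matching. Any $x$-independent factor in $\Omega$ cancels in this ratio, including the linear divergences and the dependence on $L$.

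\section{Scale Evolution}
\label{evo}

The Sudakov coefficient obeys $\mu\,\partial_\mu\ln C_V=\Gamma_{\rm cusp}\ln(Q_q^2/\mu^2)+\gamma_V$, with $\Gamma_{\rm cusp}=4C_Fa_s+\dots$ and $\gamma_V=-6C_Fa_s+\dots$. Since $W$ is independent of $\mu$, Eqs.~\eqref{sub} and \eqref{F} imply, to all orders,
\begin{equation}
\mu^2\frac{\partial\ln\Phi}{\partial\mu^2}=\gamma_\Phi=-\frac14\sum_{q=1}^3\left[\Gamma_{\rm cusp}\ln\frac{x_q^2\zeta}{\mu^2}+\gamma_V\right],\qquad
\zeta\frac{\partial\ln\Phi}{\partial\zeta}=-\mathcal K(b,\mu).
\label{rge}
\end{equation}
The kernel is itself determined by the correlator, through $\mathcal K=-\frac12\,\partial\ln(F/H)/\partial\ln Q^2$.

Let $\mathcal D(b,\mu)=2a_sC_F\ln(\mu^2b^2e^{2\gamma_E}/4)+\dots$ be the Collins--Soper kernel of quark TMD distributions. We split off the pairwise part of $\mathcal K$,
\begin{equation}
\mathcal K(b,\mu)=\frac12\sum_{q<w}\mathcal D(b_{qw},\mu)+\mathcal K_3(b).
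\label{split}
\end{equation}
The first term is the evolution found at one loop in Ref.~\cite{RSP}. The integrability of Eq.~\eqref{rge} requires $\mu^2\partial_{\mu^2}\mathcal K=\frac34\Gamma_{\rm cusp}$, while $\mu^2\partial_{\mu^2}\mathcal D=\frac12\Gamma_{\rm cusp}$. The three-body term $\mathcal K_3$ is therefore independent of $\mu$ to all orders. We now calculate it for $b_{qw}\ll1/\Lambda_{\rm QCD}$.

First, $\mathcal K_3$ vanishes through two loops in any dimension. By non-Abelian exponentiation, only connected color factors appear in the exponent of a product of Wilson lines~\cite{GSW}. Through order $a_s^2$, the exponent for three paths is
\begin{equation}
\sum_q\mathsf w_q\,\mathbf T_q^2+\sum_{q<w}\mathsf w_{qw}\,\mathbf T_q\!\cdot\!\mathbf T_w+\mathsf w_{123}\,if^{abc}\mathbf T_1^a\mathbf T_2^b\mathbf T_3^c ,
\end{equation}
where each coefficient depends only on the indicated paths. The last color factor is the commutator $[\mathbf T_1\!\cdot\!\mathbf T_2,\mathbf T_1\!\cdot\!\mathbf T_3]$, which vanishes on the one-dimensional singlet space. With $\mathbf T_q\!\cdot\!\mathbf T_w=-C_F/2$, the rest equals $\frac12\sum_{q<w}C_F(\mathsf w_q+\mathsf w_w-\mathsf w_{qw})$. Each summand is the exponent of the quark--antiquark loop built on the same two paths, for which $\mathbf T_q\!\cdot\!\mathbf T_w=-C_F$. The argument holds for any shape of the paths, and so
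\begin{equation}
S=\prod_{q<w}S_{q\bar q}^{1/2}(b_{qw})\left[1+\mathcal O(a_s^3)\right],\qquad
\Psi=\prod_{q<w}\Psi_{q\bar q}^{1/2}(b_{qw})\left[1+\mathcal O(a_s^3)\right].
\label{pair}
\end{equation}
The analogous property of the static three-quark potential was established in Ref.~\cite{BGV}.

At three loops we use two published results. The first is the correspondence of Ref.~\cite{Vlad}, where the general non-dipole structure of the rapidity anomalous dimension was also given. It states that twice the rapidity anomalous dimension, evaluated at the value $\epsilon^*=-\beta_0a_s+\dots$ where the $D$-dimensional beta function vanishes, equals the soft anomalous dimension of lightlike lines meeting at a point. Their directions are conformal images of the $b_q$, so that the scalar product of two directions is proportional to $b_{qw}^2$. The second is the three-loop anomalous dimension of amplitudes with three massless partons~\cite{ADG},
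\begin{align}
\Gamma&=-\frac{\Gamma_{\rm cusp}}{C_F}\sum_{q<w}\mathbf T_q\!\cdot\!\mathbf T_w\ln\frac{-s_{qw}}{\mu^2}+\sum_q\gamma_q+\Delta_3,\\
\Delta_3&=-16\,a_s^3\left[\zeta(5)+2\zeta(2)\zeta(3)\right](X_1+X_2+X_3),\qquad
X_1=f^{abe}f^{cde}\{\mathbf T_1^a,\mathbf T_1^d\}\mathbf T_2^b\mathbf T_3^c ,
\end{align}
where $X_2$ and $X_3$ follow by permutation and $\zeta(n)$ is the Riemann function. The soft anomalous dimension differs from $\Gamma$ only by single-line terms. The relative normalization can be checked on a quark--antiquark pair, where $\Gamma$ contains $\Gamma_{\rm cusp}\ln(-s)$ and, at one loop, $2\mathcal D$ contains $\Gamma_{\rm cusp}\ln b^2$.

We apply the correspondence to the baryon and subtract one half of the same relation for each of the three pairs. The dipole and single-line terms cancel, leaving $2\mathcal K_3(\epsilon^*)=\Delta_3$ at this order. By Eq.~\eqref{pair}, $\mathcal K_3(\epsilon)$ starts at order $a_s^3$ for every $\epsilon$. Replacing $\epsilon^*$ by zero thus changes it only at order $a_s^4$.

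It remains to evaluate the color factor. Using Eq.~\eqref{color} and $\mathbf T_3=-\mathbf T_1-\mathbf T_2$, we have $d^{abc}\mathbf T_1^a\mathbf T_2^b\mathbf T_3^c=-\frac53\mathbf T_1\!\cdot\!\mathbf T_2=\frac{10}9$, and
\begin{equation}
X_1=-\mathbf T_2\!\cdot\!\mathbf T_3-\frac32\,d^{abc}\mathbf T_1^a\mathbf T_2^b\mathbf T_3^c=\frac23-\frac53=-1 .
\end{equation}
By symmetry $X_2=X_3=-1$, so $\Delta_3=48a_s^3[\zeta(5)+2\zeta(2)\zeta(3)]$. The two-particle collinear limit in Eq.~(17) of Ref.~\cite{ADG} gives the same number, $-24(1-3)=48$, for two quarks in an antitriplet. We conclude that
\begin{equation}
\mathcal K_3=24\left[\zeta(5)+2\zeta(2)\zeta(3)\right]a_s^3+\mathcal O(a_s^4)\simeq0.060\,\alpha_s^3 .
\label{K3}
\end{equation}
Pairwise rapidity evolution therefore holds through two loops and fails at three. The leading violation is independent of the number of flavors and of the shape of the triangle formed by the quarks.

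The solution of Eq.~\eqref{rge} is
\begin{equation}
\Phi(x,b;\mu,\zeta)=\Phi(x,b;\mu_0,\zeta_0)\left(\frac{\zeta}{\zeta_0}\right)^{-\mathcal K(b,\mu_0)}
\exp\int_{\mu_0^2}^{\mu^2}\frac{d\mu'^2}{\mu'^2}\,\gamma_\Phi(x;\mu',\zeta).
\end{equation}
With the three-loop $\mathcal D$~\cite{LZ,Vlad}, the four-loop $\Gamma_{\rm cusp}$~\cite{HKM}, and $\gamma_V$ from the form factor~\cite{FF4}, Eq.~\eqref{K3} completes the evolution at next-to-next-to-next-to-leading logarithmic accuracy.

\section{Other Fock Components}
\label{fock}

The derivation used two properties of $J_q$. It has a single operator of order $\lambda^2$, and this operator has the form $(\Theta\phi\Theta^{-1})^\dagger\phi$, where $\phi$ is the good field that annihilates the parton. For a $\bar u$ or $\bar d$ antiquark we have $\phi=\xi^\dagger$, and the current $-J_q^\dagger$ has both properties.

For a gluon, let $\mathsf e^\mu=(0,1,\mp i,0)/\sqrt2$ in Cartesian components, and $\phi=F^{+\mu}\mathsf e_\mu$, where $F^{\mu\nu}$ is the field strength. We use the component $\mathsf e_\mu\mathsf e_\nu T^{\mu\nu}$ of the conserved energy--momentum tensor. Its gluon part is $-2(F^{-\mu}\mathsf e_\mu)(F^{+\nu}\mathsf e_\nu)$, which has the required form up to a constant. It changes the angular momentum along the beam by two units, which no pair of good quark fields can do. Within a single collinear sector it is of order $\lambda^4$. Its only operator of order $\lambda^2$ thus has one gluon in each sector. The coefficient is the helicity-conserving gluon form factor of $T^{\mu\nu}$, for which three-loop results are available~\cite{Spin2}.

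Consider now any Fock component of a meson or baryon made of these partons, and insert one current per parton between the hadron and its image under $\Theta$. The steps leading to Eq.~\eqref{bare} are unchanged, except that there may be $d>1$ color singlets. In an orthonormal basis of real invariant tensors, $\Phi_{\rm bare}$ is a vector and $S$ is a matrix, and they enter as $\Phi_{\rm bare}^TS^{-1}\Phi_{\rm bare}$. The symmetry $\Theta$ transposes $S$ and exchanges the two regulators. The theorem of Ref.~\cite{Vlad} then gives $S=\mathsf s(\delta^+)\mathsf s^T(\delta^-)$, as for double parton distributions~\cite{BDK}, and the physical LFWF is the UV-renormalized $\mathsf s^{-1}\Phi_{\rm bare}$. With $H$ the product of the form factors of all partons, Eqs.~\eqref{main} and \eqref{inv} hold in the appropriate number of variables, and
\begin{equation}
\frac{F(x,x',b)}{H(x,x')}=\sum_{c=1}^d\Phi_c(x,b)\,\Phi_c(x',b).
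\end{equation}

For $d=1$, which includes the valence component of a meson, this determines the LFWF up to a sign. For $d>1$, suppose that the $\Phi_c$ are linearly independent functions of $x$. They then span the range of the kernel $F/H$, so any other solution has the form $O\Phi$, and substitution gives $O^TO=1$. At each $b$, the LFWF is thus determined up to a complex orthogonal rotation. The same freedom, $\mathsf s\to\mathsf s\,O^T$, is already present in its definition. The three-quark--one-gluon component has $d=2$.

\section{Conclusions}
\label{concl}

We have shown that a Euclidean matrix element of three conserved currents factorizes into Sudakov form factors and two copies of the nucleon LFWF, and we have verified this relation at NLO. Displacing the currents in Euclidean time makes the relation invertible. The full LFWF then follows from Eq.~\eqref{result}, with a coefficient known to four loops and with no Wilson lines on the lattice. Equation~\eqref{Psi} supplies the factor that the QTMD approach to baryons left undetermined. The construction extends to every Fock component made of light quarks, antiquarks and gluons.

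The baryon Collins--Soper kernel is the pairwise sum of quark kernels plus a term that is invariant under the renormalization group. This term first appears at three loops, with the value~\eqref{K3}. At large distances it can be obtained from the momentum dependence of the same correlator.

We have not performed a lattice calculation. The signal for a nucleon at large momentum transfer, the stability of the inversion~\eqref{inv}, and the size of the power corrections near the endpoints remain to be studied. A natural first test is the pion, where the present method needs only a displacement of the two currents in form factors that are already being computed.

\appendix
\section{Notations and Conventions}

In Cartesian components, $\bar n=(1,0,0,1)/\sqrt2$ and $n=(1,0,0,-1)/\sqrt2$. We write $a=a^+\bar n+a^-n+a_\perp$ and $\Lambda_\pm=\frac12\gamma^\mp\gamma^\pm$. The measure $[dx]=d^3x\,\delta(1-\sum_qx_q)$ is restricted to $x_q\ge0$, and $x\cdot\omega=\sum_qx_q\omega_q$.

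Wilson lines are $[y',y]=P\exp\big(ig\int_y^{y'}dz^\mu A_\mu\big)$, and the transverse links at infinity are implied. In the $\delta$ regularization~\cite{ESV}, a gluon field at parameter $\varsigma$ along $n$ or $\bar n$ is multiplied by $e^{-\delta^+|\varsigma|}$ or $e^{-\delta^-|\varsigma|}$, respectively. We use $D=4-2\epsilon$. In bare diagrams $a_s=g^2/(4\pi)^{2-\epsilon}$, and elsewhere $a_s=\alpha_s(\mu)/4\pi$ in the $\overline{\rm MS}$ scheme.

The generator $\mathbf T_q$ acts on the color of line $q$. On the three-quark singlet, $\mathbf T_q^2=C_F=4/3$ and $\mathbf T_q\!\cdot\!\mathbf T_w=-2/3$ for $q\ne w$. We use the SU(3) identities
\begin{equation}
\{t^a,t^d\}=\frac13\delta^{ad}+d^{adg}t^g,\quad
d^{abc}t^bt^c=\frac56t^a,\quad
f^{abe}f^{cae}=-3\delta^{bc},\quad
f^{abe}f^{cde}d^{adg}=-\frac32d^{bcg}.
\label{color}
\end{equation}

\end{document}
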